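\documentclass[11pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{algorithm,algpseudocode}
\algnewcommand{\Input}{\item[\textbf{Input:}]}
\algnewcommand{\Output}{\item[\textbf{Output:}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem*{conj}{Conjecture PSV}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sJ}{\mathsf{J}}
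\newcommand{\sd}{\mathsf{d}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Hardness of Matching Correlated Wigner Matrices\\ from the Planted Sparse Vector Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the computational complexity of \emph{graph matching} in the Gaussian model. One observes two $n\times n$ Wigner matrices whose entries have correlation $\rho$ after a hidden permutation of the vertices. Exhaustive search finds the permutation once $\rho\ge(2+\eps)\sqrt{\log n/n}$, whereas all known polynomial-time algorithms need $\rho$ to be bounded away from zero. We give a polynomial-time average-case reduction to this model, with $\rho=n^{-0.49}$ and vanishing error in total variation, from the partite form of the \emph{planted sparse vector} problem. If that problem is hard below its spectral threshold, then for $\rho\le n^{-0.49}$ no polynomial-time algorithm detects the correlation or matches a constant fraction of the vertices. The same conclusion follows for dense correlated Erd\H{o}s--R\'enyi graphs. Thus a statistical--computational gap of polynomial width follows from an assumption that involves neither graphs nor permutations. The reduction builds a random subspace of matrices that contains a hidden centered permutation matrix, and uses the remaining directions of the subspace as Gaussian noise.
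\end{abstract}

\tableofcontents

\section{Introduction}

In \emph{graph matching}, or \emph{network alignment}, two noisy copies of a graph are given with unrelated vertex labels, and the task is to find the correspondence between their vertices. For random graphs it is known how much correlation makes this possible, and efficient algorithms are known under much stronger conditions. The central remaining question is whether the gap between the two is inherent. In this work we show that part of it is, assuming the hardness of a problem in linear algebra.

\subsection{The correlated Wigner and Erd\H{o}s--R\'enyi models}

Let $\HH$ be the space of symmetric $n\times n$ matrices with zero diagonal, with inner product $\langle X,Y\rangle=\sum_{i<j}X_{ij}Y_{ij}$. For a permutation $\pi$, write $B^\pi_{ij}=B_{\pi(i)\pi(j)}$. In the \emph{correlated Wigner model} $\sW(n,\rho)$, the matrices $A,Z$ are independent standard Gaussian elements of $\HH$, the permutation $\pi$ is uniform, and we observe $(A,B)$, where
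\[
B^\pi=\rho A+\sqrt{1-\rho^2}\,Z .
\]
In the \emph{correlated Erd\H{o}s--R\'enyi model}, the pairs $(A_{ij},B^\pi_{ij})$, $i<j$, are instead independent pairs of Bernoulli$(p)$ variables with correlation coefficient $\rho\ge0$. This is the subsampling model of \cite{MRT}, with deletion probability $\alpha$ given by $1-\alpha=p+\rho(1-p)$. \emph{Detection} means testing either model against $\rho=0$.

\subsection{Prior work and our contributions}

In the Wigner model, exact recovery of $\pi$ is possible if $\rho^2\ge(4+\eps)\log n/n$, and the constant is sharp \cite{Gan,WXY}. For constant $p$, the Erd\H{o}s--R\'enyi threshold has the same order \cite{WXY}. Mao, Rudelson and Tikhomirov \cite{MRT} gave the first polynomial-time algorithm for exact matching at constant correlation. Later algorithms reach $\rho^2$ above Otter's constant $0.338\ldots$ \cite{MWXY,CWY}, and every constant $\rho>0$ when the average degree is polynomial \cite{DL1,DL2}. See Table~\ref{tab} and the survey \cite{Mas}.

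\begin{table}[h]
\caption{Results for the Wigner model and for graphs of constant density}
\label{tab}
\centering
\begin{tabular}{|c|c|c|}
\hline
 & Condition & Conclusion\\ \hline
\cite{Gan,WXY} & $\rho\ge C\sqrt{\log n/n}$ & exact matching by exhaustive search\\ \hline
\cite{DL1,DL2} & $\rho\ge\text{const}$ & exact matching in polynomial time\\ \hline
\cite{DDL} & $\rho=o(1)$ & tests of degree $O(1/\rho)$ fail\\ \hline
This work & $\rho\le c\,n^{-0.49}$ & all polynomial-time algorithms fail, under PSV\\ \hline
\end{tabular}
\end{table}

The evidence that smaller correlations are hard comes from low-degree polynomials \cite{DDL,Li}. It extends to other algorithms only if one assumes that the low-degree prediction is correct for graph matching itself, and such predictions can fail \cite{BHJK,JV}. For many other problems, hardness is instead derived by reduction from a small number of basic assumptions \cite{BR,BBH,BB}. We know of no published reduction that makes either model above hard at a correlation where matching is statistically possible.

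We give such a reduction. It falls short of the conjectured picture in three respects. It reaches $\rho=n^{-0.49}$ rather than every $\rho=o(1)$. It says nothing about Otter's threshold in sparse graphs. Finally, its source is the planted sparse vector problem, and we do not know how to start from planted clique.

\subsection{Main results}

We first define the source problem. It has parameters $K,m,R\in\mathbb N$ and $\sigma\in(0,1)$, and the input consists of vectors $v_{c,y}\in\R^R$ for $c\in[K]$, $y\in[m]$. Put $\bar P=I_m-\one\one^\top/m$.
\begin{itemize}
\item Under the \emph{null} law, the vectors are independent and standard Gaussian.
\item Under the \emph{planted} law, a unit vector $w\in\R^R$ and labels $x_1,\dots,x_K\in[m]$ are independent and uniform. Then, conditionally independently,
\[
\xi_c\sim\Nor\Big(\sqrt{(1-\sigma^2)m}\;\bar Pe_{x_c},\ I_m-(1-\sigma^2)\bar P\Big),\qquad
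v_{c,y}\sim\Nor\big(\xi_{c,y}w,\ I_R-ww^\top\big).
\]
\end{itemize}
Under the planted law, the columns of the $Km\times R$ data matrix span a random subspace containing $\xi$. Up to noise of size $\sigma$ and a constant on each group of $m$ coordinates, $\xi$ has one nonzero entry per group. This is the planted sparse vector problem \cite{DH,HSSS,MW}, with the support stratified as in the partite planted clique problem of \cite{BB}. The first two moments of the data are Gaussian. The third moment tensor reaches the spectral threshold of tensor PCA when $Km^2$ is of order $R^{3/2}$; compare \cite{DuH}.

\begin{conj}
Fix $\eps,C>0$. Along any sequence of parameters with $R\to\infty$, $2\le m\le K$, $Km^2\le R^{3/2-\eps}$ and $\sigma=R^{-C}$, no randomized polynomial-time test distinguishes the planted law from the null law with vanishing error.
\end{conj}

Some noise is necessary, since lattice methods solve the problem when $\sigma$ is exponentially small \cite{DK,ZSWB}. For vectors with independent signed entries, hardness below the corresponding spectral threshold is conjectured in \cite{MW} and, for inverse polynomial noise, supported in \cite{DHua}. The partite, unsigned form above is not known to follow from that version. In Section~\ref{s:low} we prove a low-degree lower bound for it, up to degree $R^{\eps/2}$.

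As usual for reductions between Gaussian models, real arithmetic and Gaussian sampling are taken to be exact. Fix $\gamma\in(0,1/50]$. For a prime $g\to\infty$, set
\begin{equation}\label{par}
K=\big\lceil g^{2/(9\gamma)-1}\big\rceil,\qquad n=Kg,\qquad \tau=n^\gamma,\qquad \rho=\sqrt{\tau/n},\qquad R=\big\lceil n^{1-5\gamma/4}\big\rceil .
\end{equation}
Our first result is unconditional.

\begin{theoremIntro}[Reduction]\label{thmA}
With the parameters \eqref{par}, there are an integer $m=\Theta(g^3)$ and a randomized polynomial-time map with the following property. For every $\sigma\le n^{-3}$, it sends the null law to within $o(1)$ of $\sW(n,0)$, and the planted law to within $o(1)$ of $\sW(n,\rho)$, in total variation.
\end{theoremIntro}

\begin{theoremIntro}[Hardness of graph matching]\label{thmB}
Assume Conjecture PSV and fix $\eps>0$. Let $0\le\rho_n\le n^{-0.49}$ be efficiently computable. No randomized polynomial-time algorithm does any of the following for all large $n$:
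\begin{itemize}
\item[(i)] distinguish $\sW(n,\rho_n)$ from $\sW(n,0)$ with advantage at least $\eps$;
\item[(ii)] under $\sW(n,\rho_n)$, output with probability at least $\eps$ a permutation that agrees with $\pi$ on $\eps n$ vertices;
\item[(iii)] always output an upper bound on $\max_\varphi\langle A,B^\varphi\rangle$ which, under $\sW(n,0)$, is at most $n^{1.51}/4$ with probability at least $\eps$.
\end{itemize}
Statements (i) and (ii) also hold for correlated Erd\H{o}s--R\'enyi graphs with an efficiently computable density $p\le1/2$ and correlation $\rho_n\le p\,n^{-0.49}/2$.
\end{theoremIntro}

The maximum in (iii) is in fact $O(n^{3/2}\sqrt{\log n})$ with high probability. Theorem~\ref{thmB} uses $\gamma=1/50$, but a much weaker assumption already gives a polynomial gap. For small $\gamma$, the reduction uses only $Km=R^{1+O(\gamma)}$ samples, and hardness for a single $\gamma>0$ gives hardness of matching at $\rho=n^{-1/2+\gamma/2}$.

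\subsection{Notation}

Constants $C$ and the symbols $O(\cdot)$, $o(\cdot)$ may depend on $\gamma$. We write $|\cdot|$ for the norm of $\HH$, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_1$ for the operator, Frobenius and trace norms. Put $N=\binom n2$. Since $g\sim n^{9\gamma/2}$, we have
\begin{equation}\label{rel}
\tau^2/\sqrt g\to0,\qquad \rho^2R\to0,\qquad \tau^4g^5/n\to0 .
\end{equation}
These relations are used without further mention. The convex set
\[
\cG=\big\{A\in\HH:\ \|A\|\le3\sqrt n,\ \max_{i,j}|A_{ij}|\le\log n\big\}
\]
has standard Gaussian measure $1-n^{-\omega(1)}$.

An \emph{ordered partition} is a sequence $\cP=(V_1,\dots,V_K)$ of disjoint \emph{blocks} of $g$ vertices. Write $i\sim j$ if $i$ and $j$ lie in the same block. Let $U_c=\bigcup_{d<c}V_d$, and let $U(b)=U_c$ for $b\in V_c$. The matrix $Q$ averages over blocks, and $P=I-Q$. For a union $U$ of blocks, $P_U$ and $Q_U$ are the restrictions to $U$, extended by zero, and $P_c=P_{V_c}$. Finally, $A_c$ is the $V_c\times U_c$ submatrix of $A$.

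\section{The reduction and theoretical guarantees}

\subsection{Encoding permutations by labels}

Let $\ell=\lceil1/\gamma\rceil$. By the theorem of Seymour and Zaslavsky \cite{SZ}, for every large $q$ there is a list of $q$ real numbers whose first $\ell$ empirical moments equal those of $\Nor(0,1)$. Fix a prime $q$ and such a list $\mathsf z:\F_q\to\R$. Let $t$ be minimal with $q^{t-1}\ge g$, and choose pairwise linearly independent vectors $\psi_b\in\F_q^t$, $b\in\F_g$. We identify $[m]$ with the set of pairs $y=(\phi,k)$, where $\phi$ is an affine bijection of $\F_g$ and $k\in\F_q^t$. Thus $m=g(g-1)q^t=\Theta(g^3)$. Let $\Pi_\phi e_i=e_{\phi(i)}$.

Let $P_0=I_g-\one\one^\top/g$ and $\cV=\{M\in\R^{g\times g}:M=P_0MP_0\}$. Let $\cV_0\subset\cV$ consist of the matrices with zero diagonal. Its orthogonal complement in $\cV$ is $\{P_0\diag(u)P_0:u\in\R^g\}$, which has dimension $g$. Fix an orthonormal basis $(W_b)_{b\in\F_g}$ of this complement, and put
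\[
s=\frac{g-1}{\dim\cV_0}=\frac{g-1}{(g-1)^2-g}=\frac{1+O(1/g)}{g}.
\]

\begin{algorithm}[ht]
\caption{{\tt Encode}}\label{alg:enc}
\begin{algorithmic}[1]
\Input one group of vectors $(v_y)_{y\in[m]}$ in $\R^R$
\Output matrices $X_r,L_r\in\cV$ for $r\in[R]$
\State draw independent uniform shifts $h_b\in\F_q$, $b\in\F_g$
\State for $y=(\phi,k)$, let $\zeta_b(k)=\mathsf z(\langle k,\psi_b\rangle+h_b)$ and $M_y=\Pi_\phi\big(P_0+\sqrt s\sum_b\zeta_b(k)W_b\big)$
\State \Return $X_r=m^{-1/2}\sum_yv_y(r)\,\Pi_\phi P_0$ and $L_r=m^{-1/2}\sum_yv_y(r)\,M_y$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Moments of the encoding]\label{l:enc}
Fix the shifts and let $y=(\phi,k)$ be uniform. Then $\Pi_\phi P_0$ and $M_y$ have mean zero, and their covariance operators on $\cV$ are $I/(g-1)$ and $sI$, respectively.
\end{lemma}

\begin{proof}
The affine group is $2$-transitive. Hence, for fixed $M\in\cV$, the matrix $\Pi_\phi M$ has mean zero and covariance $\frac1{g-1}P_0\otimes M^\top M$. This proves the claim for $\Pi_\phi P_0$. For uniform $k$, the variables $\zeta_b(k)$ are pairwise independent with mean zero and variance one. So $M_y$ has covariance $\frac1{g-1}P_0\otimes(P_0+s\sum_bW_b^\top W_b)$. The matrix $\sum_bW_b^\top W_b$ does not depend on the basis, so it commutes with all permutations. It annihilates $\one$ and has trace $g$, and therefore equals $\frac g{g-1}P_0$. Finally, $\frac1{g-1}(1+\frac{sg}{g-1})=s$.
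\end{proof}

\subsection{Generating the two matrices}

We define four operators on $\HH$ associated with an ordered partition. The first is the orthogonal projection
\[
\sR A=\sum_{c\ne d}P_cAP_d,\qquad\text{with}\quad \tr\sR=\binom K2(g-1)^2 .
\]
Next, for $a\in\R^n$ let $\sd(a)\in\HH$ have off-diagonal entries $a_i+a_j$, so that $|\sd(a)|^2=(n-2)\|a\|^2+\langle a,\one\rangle^2$. Every $A$ has an orthogonal decomposition $A=\sT A+\sd(a)$, where $\sT$ projects onto the matrices with zero row sums and $\tr\sT=N-n$. Define
\[
\sJ A=\sd(gQa),\qquad \kappa=\rho\,\frac{\tr\sT}{\tr\sR}=\rho\,\big(1+O(1/g)\big).
\]
The remaining two operators are symmetric and depend on $A$. With $S=gQ$, define $F$ by
\begin{equation}\label{F}
\langle X,FX\rangle=\frac{\rho^2}n\sum_b\ \sum_{j,k\in U(b),\ j\not\sim k}(SA^2S^\top)_{jk}\,X_{bj}X_{bk}.
\end{equation}
Thus $F$ is a direct sum of operators $F^{(b)}$ acting on the entries $\{b\}\times U(b)$. Let $F_c=\bigoplus_{b\in V_c}F^{(b)}$. Deleting the diagonal blocks of a matrix at most doubles its norm, so $\|F\|\le18\rho^2g^2$ on $\cG$.

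For a matrix $M$ indexed by $V_c\times V_c$, let $z_M\in\HH$ have $V_c\times U_c$ submatrix $MA_cP_{U_c}$, and let it vanish outside this submatrix and its transpose. Set
\[
D=\kappa^2s\sum_c\sum_Mz_M\otimes z_M ,
\]
where $M$ runs over an orthonormal basis of $\cV_0$ on the block $V_c$. For $b\sim i$, write $z_{bi}=z_{e_be_i^\top}$.

Algorithm~\ref{alg:red} works on the vertex set $[K]\times\F_g$, with blocks $V_c=\{c\}\times\F_g$.

\begin{algorithm}[ht]
\caption{{\tt Reduce}}\label{alg:red}
\begin{algorithmic}[1]
\Input vectors $v_{c,y}\in\R^R$ for $c\in[K]$, $y\in[m]$
\Output two matrices in $\HH$
\State draw a standard Gaussian $A\in\HH$; if $A\notin\cG$, return $(A,A)$
\State $(X_{c,r},L_{c,r})_r\leftarrow{\tt Encode}\big((v_{c,y})_y\big)$ for each $c$, and $\bX_{c,r}\leftarrow\diag(X_{1,r},\dots,X_{c-1,r})$
\For{$c=2,\dots,K$}
\State $\tilde B_c\leftarrow\kappa\sum_rL_{c,r}A_c\bX_{c,r}^\top$
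\State $C_c\leftarrow\sum_rC_{c,r}$, where $C_{c,r}=\kappa^2s\,P_0\otimes\big(\bX_{c,r}A_c^\top P_0A_c\bX_{c,r}^\top\big)$
\State if $\|C_c\|>1/2$, reset $\tilde B_c$ and $C_c$ to zero \label{safe}
\State draw the submatrix $B_c$ from $\Nor(\tilde B_c,\ I+F_c-C_c)$
\EndFor
\State fill the entries of $B$ inside the blocks with independent $\Nor(0,1)$ variables
\State $B\leftarrow B+\rho\,\sJ A$
\State \Return $A$ and $B$, relabeled by two independent uniform permutations \label{relabel}
\end{algorithmic}
\end{algorithm}

The following two propositions are proved in Sections~\ref{s:law} and~\ref{s:hide}. The laws in them may be defined arbitrarily when $A\notin\cG$.

\begin{prop}[The law given the blocks]\label{p:law}
Consider $(A,B)$ just before line~\ref{relabel}.
\begin{itemize}
\item[(a)] Under the null law, $B$ given $A$ has law $\Nor(\rho\sJ A,\ I+F)$.
\item[(b)] Under the planted law with $\sigma\le n^{-3}$, condition on $w$ and on the labels $x_c=(\phi_c,k_c)$. Let $\phi$ act on $V_c$ as $\phi_c$. Up to an error $o(1)$ in the total variation of the pair, $B^\phi$ given $A$ has law
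\begin{equation}\label{ideal}
\Nor\big(\kappa\sR A+\rho\sJ A,\ I+F-D\big).
\end{equation}
\end{itemize}
\end{prop}

\begin{prop}[Hiding the blocks]\label{p:hide}
Let $A$ be standard Gaussian.
\begin{itemize}
\item[(a)] After independent uniform relabelings, the pair in Proposition~\ref{p:law}(a) is within $o(1)$ of $\sW(n,0)$ in total variation.
\item[(b)] Let $\cP$ be a uniform ordered partition independent of $A$, and let $B$ given $(A,\cP)$ have law \eqref{ideal}. Then $(A,B)$ is within $o(1)$ of $(A,\rho A+\sqrt{1-\rho^2}Z)$ in total variation.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Algorithm~\ref{alg:red} runs in polynomial time, and the null case is part (a) of the two propositions. In the planted case, let $\pi$ be the correspondence induced by $\phi$ after relabeling, and let $\cP$ be the relabeled partition of the vertices of $A$. Then $\pi$, $\cP$ and $A$ are independent, and the first two are uniform. The law \eqref{ideal} does not involve the labels inside the blocks, so it is the law of $B^\pi$ given $(A,\pi,\cP)$, up to an error $o(1)$. Now apply Proposition~\ref{p:hide}(b).
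\end{proof}

\subsection{Hardness of detection and matching}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $\gamma=1/50$, so that $\rho=n^{-0.49}$, and take $\sigma=R^{-4}$. Suppose that a test distinguishes $\sW(n,\rho)$ from $\sW(n,0)$ with advantage at least $\eps$. Given a source instance with $K\lceil\log n\rceil$ groups, run Algorithm~\ref{alg:red} on $\lceil\log n\rceil$ disjoint batches. The law of an output does not depend on $w$, so the outputs are independent. Compare the acceptance frequency on them with the frequency on as many fresh samples of $\sW(n,0)$. By Theorem~\ref{thmA}, this solves the source problem with vanishing error. Since $K\lceil\log n\rceil m^2\le n^{1.46}$ and $R^{3/2}\ge n^{1.4625}$, Conjecture PSV is contradicted.

Adding noise to $B$ lowers the correlation to any value in $[0,\rho]$, which gives (i). For graphs, threshold all entries at the level $u\ge0$ with $\Prob\{\Nor(0,1)>u\}=p$. The Gaussian density at $u$ is at least $p\sqrt{2/\pi}$. By the Hermite expansion, Gaussian correlation $r\ge0$ becomes a correlation of at least $pr/2$, which is continuous in $r$ and vanishes at zero. Hence every correlation in $[0,p\rho/2]$ can be produced.

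By the Hanson--Wright inequality and a union bound, with high probability under both $\sW(n,\rho)$ and $\sW(n,0)$, every $\langle A,B^\varphi\rangle$ is within $Cn^{3/2}\sqrt{\log n}$ of its mean given $\pi$. If $\varphi$ agrees with $\pi$ on $\eps n$ vertices, that mean is at least $\eps^2\rho n^2/3$ under $\sW(n,\rho)$. Given an algorithm as in (ii), run it on the degraded pair. Accept if its output $\varphi$ satisfies $\langle A,B^\varphi\rangle\ge\eps^2\rho n^2/4$ for the original pair. This test has advantage $\eps-o(1)$. Under $\sW(n,\rho)$, the bound in (iii) exceeds $\rho n^2/4$ with high probability, so it also yields such a test.
\end{proof}

\subsection{Further related work}

Mapping a planted coordinate to a prescribed pattern by a linear map, and then adding Gaussian noise to restore the identity covariance, is the idea behind the dense Bernoulli rotations of Brennan and Bresler \cite{BB}. Bresler and Harbuzova \cite{BH} turn inner products of samples that share a hidden direction into a spiked Wigner matrix, using Gram--Schmidt orthogonalization. Our quadratic step is related to theirs, but its signal has full rank and its noise is made Gaussian in a different way. Abram et al.\ \cite{ABIKN} study a small random graph planted in a much larger one. In our models the matching covers every vertex and is hidden by noise instead.

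\section{Overview of the analysis}

This section is informal. Rotate $\R^R$ so that $w=e_1$. Then $X_{c,1}$ is the centered permutation matrix selected by the planted label, and $X_{c,2},\dots,X_{c,R}$ are Gaussian. In the sum $\kappa\sum_rL_{c,r}A_c\bX_{c,r}^\top$, the first term is essentially a permuted copy of $\kappa A_c$. Given the earlier blocks, the other terms are Gaussian with a small covariance, provided that $\rho^2R\ll1$ and $\tau\ll g$. Subtracting the total covariance from the added noise removes these terms from the law of the output exactly. This is how $\rho$ can be almost $R^{-1/2}$, which exceeds $n^{-1/2}$.

The subtraction includes the term $r=1$, which is not noise. As a result, row $b$ of the output has too little variance in the directions of the rows $i\sim b$ of $A$. The deficit for $i=b$ would be visible to anyone who knows $\pi$. The second component $k$ of the label fills it with a variable that has many Gaussian moments; see Section~\ref{s:law}. What remains is the operator $D$, together with the loss of the part $A-\sR A$ of the signal.

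Both defects are large given the partition, but the partition is hidden. On average they erase two weak correlations of the true model: that between the row sums of $A$ and $B$, and that between $A^2$ and $B^2$. The algorithm restores these by $\sJ$ and $F$, which use only the blocks and not the permutations inside them. Section~\ref{s:hide} proves by a second moment computation that nothing else is visible.

\section{The law of the output given the blocks}\label{s:law}

All steps of Algorithm~\ref{alg:red} are invariant under a common rotation of the input vectors. In the planted case we therefore take $w=e_1$. By Lemma~\ref{l:enc}, $X_{c,r}$ and $L_{c,r}$ are then centered Gaussian elements of $\cV$ with covariances $I/(g-1)$ and $sI$ for $r\ge2$, independently over $(c,r)$. Under the null law this holds for $r=1$ as well. In the planted case, the zero means in Lemma~\ref{l:enc} and Gaussian concentration show that, with probability $1-o(1)$,
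\begin{equation}\label{first}
\|X_{c,1}-\Pi_{\phi_c}P_0\|_F+\|L_{c,1}-M_{x_c}\|_F\le Cg\sigma\qquad\text{for all }c .
\end{equation}
Here $M_{x_c}$ is formed with the shifts of group $c$.

\begin{lemma}[The covariance can be subtracted]\label{l:safe}
Under the planted law, $\max_c\|C_c\|=o(1)$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
We may assume \eqref{first}, that $A\in\cG$, and that every $V_c\times V_d$ submatrix of $A$ with $c\neq d$ has norm at most $3\sqrt g$. Then $\|C_{c,1}\|\le C\kappa^2sn$. Given $A$, the matrix $[\bX_{c,2}A_c^\top,\dots,\bX_{c,R}A_c^\top]$ is centered Gaussian and has size at most $n\times gR$. Its covariance is at most $9g/(g-1)\le10$ times the identity. By Anderson's inequality and the norm bound for standard Gaussian matrices, its squared norm is at most $C(n+gR)$ with probability $1-e^{-n}$. Hence $\|C_c\|\le C\kappa^2s(n+gR)\le C(\tau/g+\rho^2R)$.
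\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:law}]
Under the null law, condition on $A$, on the groups before $c$, and on $B_2,\dots,B_{c-1}$. Then $\tilde B_c$ is centered Gaussian with covariance $C_c$, so $B_c$ has law $\Nor(0,I+F_c)$. This proves (a).

In the planted case, condition in addition on $\xi$ and on all shifts. Unless line~\ref{safe} intervenes, the same argument shows that $B_c$ has law
\[
\Nor\big(\kappa L_{c,1}A_c\bX_{c,1}^\top,\ I+F_c-C_{c,1}\big).
\]
This law involves only $A$, $\xi$ and the shifts. By Lemma~\ref{l:safe} and a step-by-step coupling, we may take the $B_c$ to be conditionally independent with these laws, at a cost of $o(1)$.

Next, replace $X_{c,1}$ and $L_{c,1}$ by their noiseless values in \eqref{first}. This changes the mean in Euclidean norm, and the covariance in Frobenius norm, by $O(n^2\sigma)$. All covariances lie between $I/2$ and $2I$, so the cost is again $o(1)$.

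Now pass to $B^\phi$, noting that $F$ and $\sJ A$ are invariant under permutations inside the blocks. Define $\cU_c:\cV\to\HH$ by $\cU_cM=\kappa\sqrt s\,z_M$. On $\cG$ we have $\|\cU_c\|^2\le\beta:=9\kappa^2sn=O(\tau/g)$. Before $\rho\sJ A$ is added, the $V_c\times U_c$ submatrix of $B^\phi$ has law
\[
\Nor\Big(\kappa P_0A_cP_{U_c}+\cU_c\sum_b\zeta_b(k_c)W_b,\ \ I+F_c-\cU_c\cU_c^*\Big).
\]
It depends on the shifts only through the $n$ variables $\zeta_b(k_c)$. Since the shifts are uniform, these are independent and uniform on the list $\mathsf z$.

Put $\lambda^2=1/(4\beta)$. The covariance above dominates $\lambda^2\cU_c\cU_c^*$. So the output can be generated from independent noise and the variables $\zeta_b(k_c)+\lambda Z_{c,b}$, with $Z_{c,b}$ standard Gaussian. Let $h_j$ be the orthonormal Hermite polynomials. For $\zeta$ uniform on the list, $\E h_j(\zeta)$ vanishes for $1\le j\le\ell$ and is bounded for all $j$, by Cram\'er's inequality $|h_j(x)|\le Ce^{x^2/4}$. Therefore
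\[
\chi^2\big(\zeta+\lambda Z\ \|\ \Nor(0,1+\lambda^2)\big)=\sum_{j>\ell}(1+\lambda^2)^{-j}\big(\E h_j(\zeta)\big)^2\le C\lambda^{-2\ell}\le Cn^{-3.5}.
\]
Thus all $\zeta_b(k_c)$ can be replaced by standard Gaussians at a cost of $o(1)$. Averaging over them restores the part of $\cU_c\cU_c^*$ that comes from the span of the $W_b$. The remaining part comes from $\cV_0$, and its sum over $c$ is $D$. This gives \eqref{ideal}.
\end{proof}

\section{Hiding the blocks}\label{s:hide}

We treat the two parts of Proposition~\ref{p:hide} together. In part (b), subtract $\rho A$ from $B$ and divide by $\sqrt{1-\rho^2}$. In both parts, $B$ given $A\in\cG$ is then a mixture, over a variable independent of $A$, of the laws
\[
\Nor(\sqrt\nu\,\delta,\ I+\nu E),\qquad \delta=\delta_1+\delta_2,\qquad E=H-D .
\]
In the \emph{planted case} (b), the mixing variable is $\cP$, and
\[
\nu=(1-\rho^2)^{-1},\qquad \delta_1=\kappa\sR A-\rho\sT A,\qquad \delta_2=\rho\,\sd\big((S-I)a\big),\qquad H=\rho^2I+F .
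\]
In the \emph{null case} (a), the mixing variable is a pair of independent ordered partitions, one for each matrix. Here $S_{bi}$ is the indicator that vertex $b$ of $B$ and vertex $i$ of $A$ have the same block index. The operator $F$ is given by \eqref{F}, with $\sim$ and $U(b)$ referring to $B$, and
\[
\nu=1,\qquad \delta_1=0,\qquad \delta_2=\rho\,\sd(Sa),\qquad H=F,\qquad D=0 .
\]
In both cases $\delta_1$ lies in the range of $\sT$ and $\delta_2$ is orthogonal to it.

Primes refer to an independent copy of the mixing variable, with the same $A$. Let $e^\Lambda$ be the integral, against the standard Gaussian, of the product of the two likelihood ratios. The mean of $e^\Lambda$ given $A$ is one plus the $\chi^2$-divergence of the mixture. It therefore suffices to prove
\begin{equation}\label{goal}
\E\big[\one_{\{A\in\cG\}}\,e^\Lambda\big]\le1+o(1).
\end{equation}
We write $\E_A$ for expectation over $A$ with both mixing variables fixed.

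\subsection{Passing to a polynomial}

\begin{lemma}[Norms and derivatives]\label{l:norm}
Let $A\in\cG$, and let $\partial$ be the derivative in $A$ along a unit vector of $\HH$. Then
\begin{gather*}
\|D\|\le\beta,\qquad \|H\|\le C\rho^2g^2,\qquad \|D\|_F^2+\|H\|_F^2\le Cn\tau^2/g,\qquad |\delta_1|^2\le Cn\tau/g,\qquad |\delta_2|^2\le C\tau g^2,\\
\|\partial D\|_1\le C\tau,\qquad \|\partial F\|_F\le C\rho^2g^2,\qquad \|\partial F\|\le C\rho^2g^2/\sqrt n,\qquad |\partial\delta_1|\le C\rho,\qquad |\partial\delta_2|\le C\rho g .
\end{gather*}
\end{lemma}

\begin{proof}
The first two bounds were noted above. For every $A$, we have $\tr D\le\kappa^2s\sum_{b\sim i}|z_{bi}|^2\le C\rho^2|A|^2$, and $|A|\le Cn$ on $\cG$. With $\|H\|_F\le n\|H\|$, this gives the third bound. The operator $D$ has the form $\cU\cU^*$ with $\cU$ linear in $A$, so $\|\partial D\|_1\le2\|\cU\|_F\|\partial\cU\|_F\le C\rho^2n$. The bounds on $\partial F$ follow from $\|\partial F^{(b)}\|_F\le(\rho^2g^2/n)\|\partial(A^2)\|_F$ and $\|\partial(A^2)\|_F\le C\sqrt n$.

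Since $|\sd(a)|^2=\langle a,A\one\rangle\le3n\|a\|$, we have $|\sd(a)|\le C\sqrt n$. This bounds $\delta_2$. In the planted case,
\begin{equation}\label{delta}
\delta=-\kappa QA-\kappa PAQ+(\kappa-\rho)A-\kappa\sum_cP_cAP_c+\rho\sJ A .
\end{equation}
On $\cG$, the squared Frobenius norm is $O(\rho^2n^2/g)$ for the first two terms and $O(\rho^2n^2/g^2)$ for the last three. This bounds $\delta_1$. The bounds on $\partial\delta_1$ and $\partial\delta_2$ are immediate.
\end{proof}

\begin{lemma}[A polynomial majorant]\label{l:poly}
For a suitable constant $C$, let
\[
\Lambda_*=\nu\langle\delta,\delta'\rangle+\frac{\nu^2}2\Big(\tr EE'+\langle\delta,F'\delta\rangle+\langle\delta',F\delta'\rangle\Big)+C\beta^2\tr DD' .
\]
Then $\E_A[\one_{\{A\in\cG\}}e^\Lambda]\le\exp(\E_A\Lambda_*+o(1))$, uniformly in the mixing variables.
\end{lemma}

\begin{proof}
Absorb $\nu$ into $\delta$ and $E$ for the moment. A Gaussian integral gives
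\[
\Lambda=-\tfrac12\log\det(I-EE')+\langle\delta',(I-EE')^{-1}\delta\rangle+\tfrac12\langle\delta,E'(I-EE')^{-1}\delta\rangle+\tfrac12\langle\delta',E(I-E'E)^{-1}\delta'\rangle .
\]
On $\cG$ we have $\|E\|,\|E'\|=o(1)$. Using $(I-EE')^{-1}=I+E(I-E'E)^{-1}E'$, we obtain
\[
\Lambda\le\langle\delta,\delta'\rangle+\tfrac12\tr EE'+\tfrac12\langle\delta,E'\delta\rangle+\tfrac12\langle\delta',E\delta'\rangle+\|EE'\|_F^2+|E'\delta|^2+|E\delta'|^2 .
\]
Write $EE'=DD'+HE'-DH'$. Since $\|DD'\|_F^2\le C\beta^2\tr DD'$, Lemma~\ref{l:norm} gives $\|EE'\|_F^2\le C\beta^2\tr DD'+o(1)$. It also gives $|E'\delta|^2\le C\beta\langle\delta,D'\delta\rangle+o(1)$, and this is absorbed by the term $-\frac12\langle\delta,D'\delta\rangle$ contained in $\frac12\langle\delta,E'\delta\rangle$. The same holds with the primes exchanged. Finally, $\rho^2|\delta|^2\le C\tau^2/g=o(1)$. Hence $\Lambda\le\Lambda_*+o(1)$ on $\cG$.

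By Lemma~\ref{l:norm} again, on $\cG$,
\begin{align*}
|\partial\langle\delta,\delta'\rangle|&\le C\big(\tau/\sqrt g+\tau g^2/\sqrt n\big),&
|\partial\tr DD'|&\le C\tau^2/g,\\
|\partial\tr EE'|&\le C\big(\tau^2/g+\tau^2g^2/\sqrt n\big),&
|\partial\langle\delta,F'\delta\rangle|&\le C\tau^2g^2/\sqrt n .
\end{align*}
So $\Lambda_*$ is $o(1)$-Lipschitz on the convex set $\cG$. Extend it to $\HH$ with the same Lipschitz constant. This changes its mean by $o(1)$, since both functions are bounded by $n^C(1+|A|)^4$ and $\cG$ has measure $1-n^{-\omega(1)}$. Gaussian concentration for the extension completes the proof.
\end{proof}

\subsection{Expectations for two fixed partitions}

In this subsection we consider the planted case, except in \eqref{FF}. Put
\[
n_{ce}=|V_c\cap V'_e|,\qquad y_b=\#\{i\ne b:\ i\sim b,\ i\sim'b\},\qquad \omega_b=|U(b)\cap U'(b)| .
\]
Then $Y:=\sum_by_b=\sum_{c,e}n_{ce}(n_{ce}-1)\le ng$, and $\tr QQ'=(n+Y)/g^2$. Let
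\[
\Omega=\frac1n\sum_b\omega_b^2,\qquad \epsilon=\frac{\tau^2}g\Big(1+\frac Y{g^2}\Big).
\]

\begin{lemma}[The means]\label{l:mean}
We have $\E_A\langle\delta,\delta'\rangle\le\tau(Y/g^2-1)+C\epsilon$ and $\E_A\langle\delta,F'\delta\rangle\le C\sqrt g\,\epsilon$.
\end{lemma}

\begin{proof}
First, $\E_A\langle\delta_2,\delta_2'\rangle=\rho^2\tr(S-I)(S'-I)=\rho^2Y$. Since $\sT\sR=\sR$, the choice of $\kappa$ gives
\[
\E_A\langle\delta_1,\delta_1'\rangle=\kappa^2\Big(\tr\sR\sR'-\frac{(\tr\sR)^2}{\tr\sT}\Big).
\]
Let $t_{ce}=\tr P_cP'_e\in[0,n_{ce}]$ and $u=1-1/g$. Then $T:=\sum_{c,e}t_{ce}=nu^2+Y/g^2$. Taking the trace over symmetric matrices,
\[
2\tr\sR\sR'=\sum_{c\ne d,\ e\ne f}\big(t_{ce}t_{df}+\tr(P_cP'_eP_dP'_f)\big).
\]
By inclusion--exclusion and Cauchy--Schwarz, the sum of the first terms is at most $T^2(1-2/K)+n+Y$. The second terms are nonnegative when $e=f$, so their sum is at most $\sum_{c\ne d}\|P_cQ'P_d\|_F^2\le K$. On the other hand,
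\[
2(\tr\sR)^2/\tr\sT\ge n^2u^4(1-2/K)(1+3/n).
\]
The difference of the two bounds is at most $2n(Y/g^2-1)+(Cn/g)(1+Y/g^2)$. This proves the first claim.

For the second claim, $F'^{(b)}=Q'F'^{(b)}Q'$ gives $\langle\delta,F'\delta\rangle\le\|F'\|\,\|\delta Q'\|_F^2$. By \eqref{delta}, on $\cG$,
\[
\|\delta Q'\|_F^2\le C\rho^2\big(\|QAQ'\|_F^2+n\tr QQ'+n^2/g^2\big).
\]
Since $\E_A\|QAQ'\|_F^2\le2K^2$, the right side has mean at most $C\rho^2n^2g^{-2}(1+Y/n)$.

It remains to show that $\|F'\|\le C\rho^2g^{3/2}$ with probability $1-n^{-\omega(1)}$; the exceptional events contribute a negligible amount. Write $Q'=OO^\top$, where the $K$ columns of $O$ are the normalized indicators of the blocks. Then $\|F'\|\le2(\rho^2g^2/n)\|O^\top A^2O-nI\|$. Adding an independent $\Nor(0,2)$ diagonal makes $A$ orthogonally invariant and changes $A^2$ by $O(\sqrt n\log n)$ in norm. After this, $O^\top A^2O$ is the sum of a $K\times K$ Wishart matrix with $n-K$ degrees of freedom and the square of a $K\times K$ GOE matrix. It is therefore within $C\sqrt{nK}$ of $nI$, as required.
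\end{proof}

\begin{lemma}[The covariances]\label{l:cov}
The following estimates hold:
\begin{itemize}
\item[(a)] $\tr F=0$ and $\E_A\tr D=\rho^2N(1+O(1/g))$;
\item[(b)] $\E_A\tr DD'\le\rho^4\big(N+g^{-2}\sum_by_b\omega_b^2\big)+C\epsilon$;
\item[(c)] $\E_A\tr FF'\le\rho^4\Omega+C\epsilon$;
\item[(d)] $\E_A\tr DF'\ge\rho^4\Omega-C\epsilon$.
\end{itemize}
Consequently, $\E_A\tr EE'\le\rho^4\big(g^{-2}\sum_by_b\omega_b^2-\Omega\big)+C\epsilon$.
\end{lemma}

\begin{proof}
(a) The operator $F$ has zero diagonal. Since $\E_A|z_M|^2=\|M\|_F^2\tr P_{U_c}$ and $s\dim\cV_0=g-1$, we have $\E_A\tr D=\kappa^2\tr\sR$.

(b) Matrices in $\cV_0$ have zero diagonal, so $D\preceq\kappa^2s\sum_{b\sim i,\,i\ne b}z_{bi}\otimes z_{bi}$. Hence
\[
\tr DD'\le\kappa^4s^2\sum\langle z_{bi},z'_{b'i'}\rangle^2,
\]
where the sum is over $i\sim b$ and $i'\sim'b'$ with $i\ne b$ and $i'\ne b'$.

Suppose that $b=b'$. The inner product is $\sum_{j,k}A_{ij}\Xi_{jk}A_{i'k}$, where $\Xi=P_{U(b)}P'_{U'(b)}$ satisfies $\|\Xi\|_F^2=\tr\Xi\le\omega_b$. For the $y_b$ pairs with $i=i'$, its second moment is at most $\omega_b^2+2\omega_b$. If $i\ne i'$, the two rows share only the variable $A_{ii'}$, and the second moment is at most $\omega_b+2$.

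Suppose that $b\ne b'$. The inner product vanishes unless $b'\in U(b)$ and $b\in U'(b')$. In that case it is the product of the centered Gaussians $(AP)_{ib'}$ and $(AP')_{i'b}$. Their variances are at most one, so the second moment is at most one plus twice their squared covariance. The covariance vanishes except in two cases. The case $i=i'$ occurs for at most $ng^2$ quadruples. Otherwise we need $i\sim'b$ and $i'\sim b'$; this occurs for at most $Y^2$ quadruples, and the covariance is then $g^{-2}$.

Orient each edge from its later block to its earlier one. Then $\sum_b\omega_b$ counts the edges oriented alike by the two partitions, and the admissible pairs $b\ne b'$ count the edges oriented oppositely. Together they number at most $N$. The whole sum therefore has mean at most $g^2N+\sum_by_b\omega_b^2+C(ng^2+nY)$, which gives (b).

(c) For $j\ne k$ and $j'\ne k'$, the mean of $(A^2)_{jk}(A^2)_{j'k'}$ is $n-2$ if $\{j,k\}=\{j',k'\}$, and zero otherwise. Two distinct edges share at most one vertex. Hence, in both the planted and the null case, with $G=SS'^\top$,
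\begin{equation}\label{FF}
\E_A\tr FF'\le\frac{\rho^4}n\sum_b\ \sum_{j,k\in U(b)\cap U'(b)}\big(G_{jj}G_{kk}+G_{jk}G_{kj}\big),\qquad\text{and}\quad \|G\|_F^2\le ng^3 .
\end{equation}
In the planted case $G_{jj}=1+y_j$. So the right side is at most $\frac{\rho^4}n\sum_b((\omega_b+Y)^2+ng^3)$, which gives (c).

(d) Fix a block $V_c$ and vertices $b,i,b_2,i_2\in V_c$. Let $\Theta_b=gP_{U(b)}Q'_{U'(b)}$. We claim that
\begin{equation}\label{claim}
\E_A\langle z_{bi},F'z_{b_2i_2}\rangle=\one_{\{(b,i)=(b_2,i_2)\}}\,\frac{\rho^2}n(\tr\Theta_b)^2+O(\rho^2g^2).
\end{equation}
If $b=b_2$, the inner product equals
\[
\frac{\rho^2}n\sum_{j'\not\sim'k'}(A\Theta_b)_{ij'}(A\Theta_b)_{i_2k'}(A^2)_{j'k'} .
\]
For $j,k\in U_c$, the mean of $A_{ij}A_{i_2k}(A^2)_{j'k'}$ is one if the edges $\{i,j\}$ and $\{i_2,k\}$ form a path between $j'$ and $k'$, and zero otherwise. Abbreviate $\Theta=\Theta_b$. For $i=i_2$, the path condition means $\{j,k\}=\{j',k'\}$, and the sum has mean
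\[
\sum_{j'\not\sim'k'}\big(\Theta_{j'j'}\Theta_{k'k'}+\Theta_{j'k'}\Theta_{k'j'}\big)=(\tr\Theta)^2+O(ng).
\]
Here we used $|\Theta_{jj}|\le1$ and $\|\Theta\|_F^2\le ng$. For $i\ne i_2$, the condition means $j=k$ and $\{i,i_2\}=\{j',k'\}$. The mean is then at most $2\sum_j|\Theta_{ji}\Theta_{ji_2}|\le2g$ in absolute value.

If $b\ne b_2$, the operator $F'$ can only link edges $\{b,j\}$ and $\{b_2,j\}$ with $j\in U_c$. The corresponding entry of $F'$ is $\rho^2/n$ times a sum of at most $g^2$ off-diagonal entries of $A^2$. It is multiplied by $(AP)_{ij}(AP)_{i_2j}$, whose monomials have total absolute coefficient at most $4$. Each $j$ thus contributes at most $4\rho^2g^2/n$ to the mean. This proves \eqref{claim}.

Let $\Sigma$ be the $g^2\times g^2$ matrix of the projection onto $\cV_0$. Its entries have total absolute value at most $g^3$. By symmetry, $\sum_i\Sigma_{bi,bi}=\dim\cV_0/g$ for every $b$. Summing \eqref{claim} against $\kappa^2s\Sigma$ over all blocks gives
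\[
\E_A\tr DF'=\kappa^2\rho^2\,\frac{g-1}{gn}\sum_b(\tr\Theta_b)^2+O(\rho^4ng^3).
\]
Finally, $\tr\Theta_b=\sum_{j\in U(b)\cap U'(b)}\big(1-(1+y_j)/g\big)$, so $(\tr\Theta_b)^2\ge\omega_b^2-2n(n+Y)/g$. This gives (d).

The last assertion follows by expanding $E=\rho^2I+F-D$, and using (d) also with the primes exchanged.
\end{proof}

\subsection{The overlap of two random partitions}

\begin{lemma}[Exponential moment of the overlap]\label{l:part}
Let $\cP,\cP'$ be independent uniform ordered partitions, and let $0\le\lambda_{ce}\le1/g$. Then
\[
\E\exp\Big(\sum_{c,e}\lambda_{ce}n_{ce}(n_{ce}-1)\Big)\le(1+o(1))\exp\Big(\big(1+\tfrac Cg\big)\frac{g^2}{K^2}\sum_{c,e}\lambda_{ce}\Big).
\]
\end{lemma}

\begin{proof}
Expand $e^{\lambda k(k-1)}=(1+(e^{2\lambda}-1))^{\binom k2}$ as a sum over graphs on $k$ vertices, and group the graphs by their number $j$ of non-isolated vertices. This gives $\sum_j\binom kja_j(\lambda)$, where $a_0=1$, $a_1=0$, $a_2=e^{2\lambda}-1$, and $0\le a_j\le e^j$ for $j\le g$.

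Let $J=\sum j_{ce}\le n$. There are at most $g^J/\prod j_{ce}!$ ways to choose disjoint subsets of the blocks $V_c$ of sizes $j_{ce}$. They all fall into the prescribed blocks $V'_e$ with probability at most $g^J(n-J)!/n!\le(g/n)^Je^{J^2/n}$. Hence
\[
\E\prod_{c,e}\binom{n_{ce}}{j_{ce}}\le e^{J^2/n}\,\frac{(g^2/n)^J}{\prod_{c,e}j_{ce}!}.
\]
Considering $J\le n/g$ and $J>n/g$ separately, we have $e^{J^2/n}\le e^{J/g}+e^{2J-n/g}$. The expectation in the lemma is therefore at most $\Phi(e^{1/g})+e^{-n/g}\Phi(e^2)$, where, for $z\le e^2$,
\[
\Phi(z):=\prod_{c,e}\sum_{j\le g}\frac{a_j(\lambda_{ce})}{j!}\Big(\frac{zg^2}n\Big)^j\le\exp\Big(z^2\big(1+\tfrac2g\big)\frac{g^2}{K^2}\sum_{c,e}\lambda_{ce}+\frac{Cg^4}n\Big).
\]
The first summand gives the asserted bound, and the second is at most $e^{-n/g+Cg}=o(1)$.
\end{proof}

\subsection{Conclusion}

We use Maurey's inequality \cite{Mau} in the following form. If a function $f$ of a uniform permutation of $[n]$ changes by at most $L$ under a transposition, then $\E e^{t(f-\E f)}\le e^{Ct^2nL^2}$ for all real $t$.

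\begin{proof}[Proof of Proposition~\ref{p:hide}]
By Lemma~\ref{l:poly}, to prove \eqref{goal} it suffices to show that $\E\exp(\E_A\Lambda_*)\le1+o(1)$.

\emph{The planted case.} Since $\nu=1+O(\rho^2)$, Lemmas~\ref{l:mean} and~\ref{l:cov} give
\[
\E_A\Lambda_*\le\Psi:=\frac{\rho^4}2\Big(\frac1{g^2}\sum_by_b\omega_b^2-\Omega\Big)+\tau\Big(\frac Y{g^2}-1\Big)+\eta\Big(1+\frac Y{g^2}\Big),
\]
where $\eta=C\tau^2/\sqrt g=o(1)$. Put $\theta_c=(c-1)/K$ and $\chi_{ce}=\theta_c^2\theta_e^2$, and let $\bar\chi$ be the average of the $\chi_{ce}$. Let $\mathcal H$ be the event that
\[
\big||U_c\cap U'_e|/n-\theta_c\theta_e\big|\le1/g\quad\text{for all }c,e,\qquad\text{and}\qquad\Big|\frac1n\sum_{c,e}n_{ce}\chi_{ce}-\bar\chi\Big|\le1/g .
\]
By Maurey's inequality, $\Prob(\mathcal H^c)\le CK^2e^{-n/(Cg^2)}$. On $\mathcal H$, we have $|\omega_b^2/n^2-\chi_{ce}|\le2/g$ for $b\in V_c\cap V'_e$. Therefore
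\[
\Psi\le\sum_{c,e}\lambda_{ce}n_{ce}(n_{ce}-1)-\frac{\tau^2}2\bar\chi-\tau+C\eta,\qquad\text{where}\quad \lambda_{ce}=\frac{\tau^2\chi_{ce}/2+\tau+C\eta}{g^2}.
\]
Lemma~\ref{l:part} now gives $\E[e^\Psi\one_{\mathcal H}]\le1+o(1)$. In general, $\Psi\le C\tau^2Y/g^2+\eta$. By Cauchy--Schwarz and Lemma~\ref{l:part} again, $\E[e^\Psi\one_{\mathcal H^c}]\le e^{C\tau^2}\Prob(\mathcal H^c)^{1/2}=o(1)$.

\emph{The null case.} Let $Z=\tr SS'^\top\in[0,ng]$. Then $\E_A\langle\delta,\delta'\rangle=\rho^2Z$, and \eqref{FF} gives $\E_A\tr FF'\le\rho^4(Z^2+ng^3)$. On $\cG$, Lemma~\ref{l:norm} gives $|\langle\delta,F'\delta\rangle|\le C\tau^2g^4/n$. Hence $\E_A\Lambda_*\le tZ+o(1)$, with $t=2\tau^2g/n$. Given three of the four partitions, $Z$ has mean $g^2$, and a transposition in the fourth changes it by at most $2g$. By Maurey's inequality, $\E e^{tZ}\le\exp(tg^2+Ct^2ng^2)=1+o(1)$.
\end{proof}

\section{Low-degree evidence for the assumption}\label{s:low}

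This section is not used in the reduction. Let $\mathrm{Adv}_\Delta$ be the supremum of $\E_{\rm planted}f/(\E_{\rm null}f^2)^{1/2}$ over polynomials $f$ of degree at most $\Delta$ in the source data.

\begin{prop}[Low-degree lower bound for the source]
If $2\le m\le K$, $Km^2\le R^{3/2-\eps}$ and $\Delta\le R^{\eps/2}$, then $\mathrm{Adv}_\Delta=1+o(1)$ as $R\to\infty$, for every $\sigma$.
\end{prop}

\begin{proof}
We follow the computation of \cite{MW}. For a multi-index $\mu$ with $|\mu|=j$, the conditional mean of $h_\mu(v_{c,y})$ given $(\xi,w)$ is $h_j(\xi_{c,y})\binom j\mu^{1/2}w^\mu$. Let $w'$ be an independent copy of $w$. Summing the squared Hermite coefficients gives
\[
\mathrm{Adv}_\Delta^2=\sum_{j\le\Delta}(1-\sigma^2)^j\,\E\langle w,w'\rangle^j\;[z^j]\,f(z)^K .
\]
Here $f(z)=\sum_jf_jz^j$, and $f_j$ is the sum of the squared Hermite coefficients of degree $j$ of $\sqrt m\,\bar Pe_x$, as a random vector in $\one^\perp$. This vector is centered and isotropic, so $f_0=1$ and $f_1=f_2=0$. By Mehler's formula, for independent uniform $x,x'\in[m]$,
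\[
f(z)=(1-z^2)^{-(m-1)/2}\,\E\exp\Big(\frac{z\,(m\one_{\{x=x'\}}-1)-z^2(m-1)}{1-z^2}\Big).
\]
On the circle $|z|=1/m$ we have $|f(z)-1|\le C/m$. Cauchy's estimate gives $f_j\le Cm^{j-1}$ for $j\ge3$. A contribution to $[z^j]f^K$ uses at most $j/3$ nonconstant factors, so $[z^j]f^K\le(2m)^j(CK/m)^{j/3}$. Since $\E\langle w,w'\rangle^j\le(j/R)^{j/2}$, we conclude that
\[
\mathrm{Adv}_\Delta^2-1\le\sum_{j=3}^\Delta\Big(\frac{C\Delta\,(Km^2)^{2/3}}R\Big)^{j/2}=o(1).\qedhere
\]
\end{proof}

\end{document}
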